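# A short proof of lifting with low-discrepancy gadgets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the deterministic and randomized query-to-communication lifting theorem of Chattopadhyay, Filmus, Koroth, Meir and Pitassi. The same proof gives its strengthening by Manor and Meir. We replace blockwise min-entropy by a weighted sum of the $L^2$ norms of marginals. The main difficulty in the earlier proofs, conditioning on the outputs of the gadget, then reduces to one Cauchy–Schwarz estimate.

## 1. Introduction

Gadget outputs are written as $\pm1$, and logarithms are in base 2. Let $\Lambda$ be a finite set. The *discrepancy* of a gadget $g:\Lambda\times\Lambda\to\{\pm1\}$ is
$$\operatorname{disc}(g)=\max_{A,B\subseteq\Lambda}\bigl|\mathbb E_{x,y}[\,g(x,y)1_A(x)1_B(y)\,]\bigr|,$$
where $x,y$ are uniform and independent. For $x,y\in\Lambda^n$, let $G(x,y)=(g(x_1,y_1),\dots,g(x_n,y_n))$.

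A search problem $\mathcal S$ assigns a nonempty set of solutions $\mathcal S(z)$ to each $z\in\{\pm1\}^n$. In the problem $\mathcal S\circ G$, Alice holds $x$, Bob holds $y$, and their transcript must determine an element of $\mathcal S(G(x,y))$. We write $D^{dt},D^{cc}$ for deterministic query and communication complexity, and $R^{dt}_\varepsilon,R^{cc}_\varepsilon$ for the randomized (public-coin) versions with error $\varepsilon$. A *round* of a protocol is a maximal block of consecutive bits sent by one player.

**Theorem 1 (lifting).** *Let $\Delta>0$ satisfy $\operatorname{disc}(g)\le2^{-\Delta}$ and $\Delta\ge1000\log n$. For every search problem $\mathcal S$ on $\{\pm1\}^n$ and every $\varepsilon>0$,*
$$D^{cc}(\mathcal S\circ G)\ge\frac{\Delta}{600}\,D^{dt}(\mathcal S),\qquad R^{cc}_{\varepsilon}(\mathcal S\circ G)\ge\frac{\Delta}{400}\bigl(R^{dt}_{\varepsilon'}(\mathcal S)-30\bigr),$$
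*where $\varepsilon'=\varepsilon+2^{-\Delta/8}$.*

Taking $\Lambda=\{0,1\}^b$ and $\Delta=\eta b$ gives the main theorem of [CFKMP], with the same error term $2^{-\eta b/8}$. That theorem assumes $b\ge c\log n$ for some $c=O(\eta^{-2}\log\frac1\eta)$. Here $c=1000/\eta$ suffices.

Theorem 1 follows from the next statement which, like the simulations in [CFKMP], preserves the number of rounds.

**Theorem 2 (simulation).** *Let $n\ge2$, and let $g$ and $\Delta$ be as in Theorem 1. Let $\Pi$ be a protocol on $\Lambda^n\times\Lambda^n$ with communication complexity $C$ and round complexity $r$.*

**(a)** *If $\Pi$ is deterministic, there is a deterministic decision tree with at most $600C/\Delta$ queries that, on every input $z$, outputs the transcript of $\Pi$ on some input in $G^{-1}(z)$.*

**(b)** *If $\Pi$ is a public-coin protocol, there is a randomized decision tree with at most $400C/\Delta+30$ queries whose output, on every input $z$, is within statistical distance $2^{-\Delta/8}$ of the transcript of $\Pi$ (including its coins) on a uniform input from $G^{-1}(z)$.*

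*Both trees make their queries in at most $r$ parallel batches.*

### Previous work

Raz and McKenzie [RM] proved deterministic lifting for the index gadget. It was extended to inner product in [CKLM, WYY], and to gadgets with a hitting property in [CKLM]. Göös, Pitassi and Watson [GPW] proved randomized lifting for the index gadget, using the blockwise min-entropy introduced in [GLMWZ].

Chattopadhyay et al. [CFKMP] proved both kinds of lifting when $\Delta=\Omega(\log|\Lambda|)$. Manor and Meir [MM] removed this restriction. Their result is Theorem 1 with other constants and error term $2^{-\Delta/50}$. Recent results for arbitrary gadgets lose a polynomial factor [Iye] or use total influence in place of query complexity [Saw], so they do not imply it. The proofs in [CFKMP] and [MM] are the only earlier ones we know for general low-discrepancy gadgets.

The difficulty in both is conditioning. After fixing Alice's blocks $x_i$ for $i\in I$ and querying $z_I$, the simulation must restrict Bob to those $y$ with $g(x_i,y_i)=z_i$ for $i\in I$. This can destroy the min-entropy of his other blocks. In [CFKMP], this is shown to be rare through a chain of reductions between "leaking", "sparsifying", "skewing" and "biasing" values of $x$. In the setting of [MM] it can happen for every $x$. They therefore add a repair step, analyzed through "recoverable" values and a bucketing argument.

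### What is new

The contribution is the proof. We track a single potential $\Phi$, a weighted sum of $L^2$ norms. Inequality (4) below bounds the expected damage done by conditioning by the product of the two players' potentials. The rest of the argument also becomes shorter.

| Task | In [CFKMP] | Here |
|---|---|---|
| Using discrepancy | XOR lemma of [LSS]; extractor and sampling lemmas | Spectral norm (Lemma 3) |
| Conditioning and uniform marginals | Two Vazirani lemmas; uniform marginals lemma; main lemma with four kinds of bad values | One estimate (Lemma 4) |
| Bounding the queries | Min-entropy deficiency; two halting rules | Counting the final rectangle; Markov's inequality |
| Output distribution | Round-by-round coupling | One comparison at the leaves |

We keep several earlier ideas. The simulation framework is from [RM, GPW], and the greedy partition in Lemma 5 is from [GPW]. Expanding gadget constraints into parities follows [GLMWZ]. Avoiding the speaker's bad inputs and charging messages by Kraft's inequality follow [CFKMP]. The idea of averaging over Bob's values, in place of a union bound, appears in [MM]. Passing from discrepancy to the spectral norm in order to tensorize is due to Shaltiel [Sha].

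No result of these papers is assumed. We use only basic linear algebra and the inequalities of Cauchy–Schwarz, Markov and Kraft. The last says that $\sum_m2^{-|m|}\le1$ for any prefix-free set of binary strings $m$.

## 2. The potential

Assume the hypotheses of Theorem 2, so that $\Delta\ge1000$ and $n\le2^{\Delta/1000}$. Put
$$N=|\Lambda|,\qquad\theta=2\cdot2^{-\Delta/6},\qquad K=2\cdot2^{\Delta/100},\qquad\delta=2^{-\Delta/7}<\tfrac1{10}.$$
These satisfy
$$(1+K\theta)^n\le1+\delta\qquad\text{and}\qquad10n\Delta\delta\le2^{-\Delta/8}.\tag{1}$$
The first bound holds because $2nK\theta\le8\cdot2^{-0.155\Delta}\le\delta$, and $(1+t)^n\le1+2nt$ when $0\le nt\le1$. The second holds because $10\Delta\le2^{\Delta/60}$ and $\frac1{60}+\frac1{1000}\le\frac17-\frac18$.

All norms and inner products use the uniform probability measure, so $\|f\|^2=\mathbb E f^2$. For $f:\Lambda^n\to\mathbb R$ and $T\subseteq[n]$, let $f_T:\Lambda^T\to\mathbb R$ be obtained by averaging $f$ over the coordinates outside $T$. In particular, $f_\emptyset=\mathbb Ef$.

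The *density* of a nonempty set $A\subseteq\Lambda^n$ is the function $\alpha=\frac{N^n}{|A|}1_A$. Thus $\alpha_T(a)=N^{|T|}\Pr_{x\in A}[x_T=a]$. For $F\subseteq[n]$, define
$$\boxed{\ \Phi_F(A)=\sum_{\emptyset\ne T\subseteq F}\theta^{|T|}\,\|\alpha_T\|.\ }$$
A small value means that membership in $A$ reveals little, per coordinate, about any set of coordinates in $F$.

## 3. Three lemmas

Let $M$ be the operator on real functions on $\Lambda$ given by $(Mv)(x)=\mathbb E_y[g(x,y)v(y)]$.

**Lemma 3 (cf. [Sha]).** *The operator norm of $M$ is at most $\theta^2$. Hence the operator norm of $M^{\otimes k}$ is at most $\theta^{2k}$.*

*Proof.* Let $\lambda$ be the norm of $M$. Take unit singular vectors $u,v$ with $Mv=\lambda u$ and $M^*u=\lambda v$. Since $|g|=1$, we have $|\lambda u(x)|\le\mathbb E|v|\le1$ for every $x$. Likewise $|\lambda v(y)|\le1$ for every $y$.

The positive and negative parts of $\lambda u$ and $\lambda v$ take values in $[0,1]$, so each is a convex combination of indicator functions. Therefore
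$$\lambda^3=\langle\lambda u,M(\lambda v)\rangle\le4\operatorname{disc}(g)\le\theta^6.$$
The second claim holds because singular values multiply under tensor products. ∎

The next lemma is the main step.

**Lemma 4 (conditioning).** *Let $A,B\subseteq\Lambda^n$ be nonempty, with $\Phi_F(A)\le3\delta$ and $\Phi_F(B)\le\delta$. Call $x\in A$ **good** if, for every $I\subseteq F$ and every $w\in\{\pm1\}^I$, the set*
$$B'=\{y\in B:\ g(x_i,y_i)=w_i\text{ for all }i\in I\}$$
*satisfies*
$$|B'|\ge(1-\delta)2^{-|I|}|B|\qquad\text{and}\qquad\Phi_{F\setminus I}(B')\le3\delta.\tag{2}$$
*Then at least a $1-3\delta$ fraction of the elements of $A$ are good.*

*Proof.* Let $\alpha,\beta$ be the densities of $A,B$. Write $g_S^x(y)=\prod_{i\in S}g(x_i,y_i)$, and define
$$\operatorname{err}(x)=\sum_{\emptyset\ne S\subseteq F}\ \sum_{T\subseteq F\setminus S}\theta^{|T|}\,\bigl\|(g_S^x\beta)_T\bigr\|.$$

*Step 1: the error is usually small.* Fix disjoint sets $S,T$. We have
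$$(g_S^x\beta)_T(y_T)=\mathbb E_{y_S}\bigl[g_S^x(y)\,\beta_{S\cup T}(y_S,y_T)\bigr].$$
For fixed $y_T$, this is the value at $x_S$ of $M^{\otimes|S|}$ applied to $\beta_{S\cup T}(\cdot,y_T)$. Apply Lemma 3, square, and average over $y_T$. For uniform $x_S\in\Lambda^S$, this gives
$$\mathbb E_{x_S}\bigl\|(g_S^x\beta)_T\bigr\|^2\le\theta^{4|S|}\|\beta_{S\cup T}\|^2.$$
By Cauchy–Schwarz,
$$\mathbb E_{x\in A}\bigl\|(g_S^x\beta)_T\bigr\|=\mathbb E_{x_S}\Bigl[\alpha_S(x_S)\,\bigl\|(g_S^x\beta)_T\bigr\|\Bigr]\le\theta^{2|S|}\,\|\alpha_S\|\,\|\beta_{S\cup T}\|.\tag{3}$$
Multiply by $\theta^{|T|}$ and sum, giving one factor $\theta^{|S|}$ to each player:
$$\mathbb E_{x\in A}\operatorname{err}(x)\le\sum_{\emptyset\ne S\subseteq F}\theta^{|S|}\|\alpha_S\|\sum_{T\subseteq F\setminus S}\theta^{|S\cup T|}\|\beta_{S\cup T}\|\le\Phi_F(A)\,\Phi_F(B).\tag{4}$$
The last step holds because, for fixed $S$, the sets $S\cup T$ are distinct nonempty subsets of $F$. The right side is at most $3\delta^2$. By Markov's inequality, $\operatorname{err}(x)\le\delta$ for at least a $1-3\delta$ fraction of $A$.

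*Step 2: if $\operatorname{err}(x)\le\delta$, then $x$ is good.* Given $I$ and $w$, let
$$f(y)=\beta(y)\prod_{i\in I}\bigl(1+w_i\,g(x_i,y_i)\bigr).$$
This function equals $2^{|I|}\beta$ on $B'$ and vanishes elsewhere, so $f_\emptyset=2^{|I|}|B'|/|B|$. Expanding the product gives $f-\beta=\sum_{\emptyset\ne S\subseteq I}\pm\,g_S^x\beta$, where the signs are $\prod_{i\in S}w_i$. By the triangle inequality,
$$\sum_{T\subseteq F\setminus I}\theta^{|T|}\,\|f_T-\beta_T\|\le\operatorname{err}(x)\le\delta.$$
The term $T=\emptyset$ gives $f_\emptyset\ge1-\delta$, which is the first part of (2). The density of $B'$ is $f/f_\emptyset$, so the remaining terms give
$$\Phi_{F\setminus I}(B')\le\frac{\Phi_F(B)+\delta}{1-\delta}\le3\delta.\qquad∎$$

Conditioning may thus raise the listener's potential from $\delta$ to $3\delta$. The next lemma brings it back to $\delta$ when that player speaks, so the increases do not accumulate.

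**Lemma 5 (partition, after [GPW]).** *Let $F\subseteq[n]$, and let $A\subseteq\Lambda^n$ be nonempty. Suppose each $x\in A$ is assigned a message from a prefix-free set of binary strings. Then $A$ can be partitioned into parts $P$, each with a message $m$, a set $I\subseteq F$ and a **loss** $\ell>0$, such that:*

1. *All $x\in P$ have message $m$ and the same value of $x_I$, and $\Phi_{F\setminus I}(P)\le\delta$.*
2. *$|P|/|A|\ge2^{-|m|}\,\ell^{-2}\,(K/N)^{|I|}$.*
3. *The part containing a uniformly random $x\in A$ has expected loss at most $2$.*

*Proof.* Let $A_m$ be the set of elements with message $m$. We partition each $A_m$ greedily, starting from $W=A_m$. While $W$ is nonempty, choose $I\subseteq F$ (possibly empty) and $a\in\Lambda^I$ to maximize
$$|P|\,(N/K)^{|I|},\qquad\text{where }P=\{x\in W:x_I=a\}.$$
Make $P$ a part with loss $\ell=\sqrt{2^{-|m|}|A|/|W|}$, and then remove it from $W$.

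Comparing with the choice $I=\emptyset$ gives $|P|\ge(K/N)^{|I|}|W|>0$. So the process terminates, and item 2 holds.

Next let $T\subseteq F\setminus I$. Comparing with the choice $I\cup T$ shows that every value of $x_T$ has probability at most $(K/N)^{|T|}$ in $P$. So the $T$-marginal of the density of $P$ is at most $K^{|T|}$ everywhere. By (1), $\Phi_{F\setminus I}(P)\le(1+K\theta)^n-1\le\delta$, which proves item 1.

Finally, each step satisfies $|P|/\sqrt{|W|}\le2\bigl(\sqrt{|W|}-\sqrt{|W|-|P|}\bigr)$. Summed over the parts of $A_m$, the right side telescopes to $2\sqrt{|A_m|}$. By Cauchy–Schwarz and Kraft's inequality,
$$\sum_P\frac{|P|}{|A|}\,\ell\le2\sum_m\sqrt{2^{-|m|}\,\frac{|A_m|}{|A|}}\le2.\qquad∎$$

## 4. The simulation

We now prove Theorem 2. We may assume that $\Pi$ is deterministic: in part (b) the tree first samples the public coins, and averaging over them preserves the bound on statistical distance. Note that $r\le C$.

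On input $z$, the simulation maintains a node of $\Pi$, a nonempty rectangle $A\times B$ of inputs that reach this node, and the set $Q$ of queried coordinates. Write $F=[n]\setminus Q$. There are two invariants.

- **(I1)** For every $i\in Q$, we have $g(x_i,y_i)=z_i$ throughout $A\times B$. Moreover, $x_i$ is constant on $A$ or $y_i$ is constant on $B$.
- **(I2)** The set of the player whose turn it is has $\Phi_F\le3\delta$. The other player's set has $\Phi_F\le\delta$.

The turn passes to the other player after every round, including the last.

We start at the root with $A=B=\Lambda^n$ and $Q=\emptyset$. Both potentials equal $(1+\theta)^n-1\le\delta$, so the invariants hold. A round in which Alice speaks is simulated as follows. Bob's rounds are symmetric, since transposing $g$ preserves its discrepancy.

> 1. Partition $A$ by Lemma 5, using Alice's messages in this round.
> 2. Pick $x\in A$ by a rule specified below. Abort if $x$ is not good in the sense of Lemma 4.
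> 3. Let $P$ be the part containing $x$, with message $m$, set $I$ and loss $\ell$. Query $z_I$ in one batch.
> 4. Replace $A$ by $P$, replace $B$ by $\{y\in B:g(x_i,y_i)=z_i\text{ for all }i\in I\}$, and add $I$ to $Q$. Follow the message $m$ in $\Pi$.

On reaching a leaf, output its transcript.

Lemma 5 applies because the messages of a round are prefix-free: each is a path in the protocol tree that stops at the first leaf or node of the other player. Item 1 of Lemma 5 and the bounds (2) show that the new rectangle is nonempty and that both invariants are preserved. There are at most $r$ batches of queries.

### Two facts about the final rectangle

Consider an execution that reaches a leaf with rectangle $A\times B$. Let $L$ be the product of its losses.

First, we bound the number of queries. By (I1), $|A||B|\le N^{2n-|Q|}$. In each round, item 2 of Lemma 5 bounds how much the speaker's set shrinks, and (2) bounds how much the listener's set shrinks. Multiplying over the rounds gives
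$$N^{-|Q|}\ge\frac{|A||B|}{N^{2n}}\ge2^{-C}L^{-2}\Bigl(\frac KN\Bigr)^{|Q|}\cdot(1-\delta)^r\,2^{-|Q|}.$$
The powers of $N$ cancel. Since $K/2=2^{\Delta/100}$ and $(1-\delta)^r\ge2^{-C}$, we obtain
$$|Q|\le\frac{200\,(C+\log L)}{\Delta}.\tag{5}$$

Second, the rectangle contains many preimages of $z$. By (I2) we may apply Lemma 4 once more, exchanging the players if necessary. Take $I=F$ and $w=z_F$, and sum the first bound in (2) over the good inputs. The coordinates in $Q$ already agree with $z$ by (I1). Hence
$$\bigl|(A\times B)\cap G^{-1}(z)\bigr|\ge(1-4\delta)\,2^{-|F|}\,|A||B|>0.\tag{6}$$

### Proof of Theorem 2(a)

In step 2, pick the first good $x$, in some fixed order, whose part has loss at most $4$. Such an $x$ exists. Indeed, at most half of $A$ has loss above $4$ by Markov's inequality, and at most a $3\delta<\frac12$ fraction is not good. The choice depends on $z$ only through the bits already queried.

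The simulation never aborts, and $L\le4^r\le4^C$. By (5), it makes at most $600C/\Delta$ queries. By (6), its output is the transcript of an input in $G^{-1}(z)$. ∎

### Proof of Theorem 2(b)

Since $|\mathbb Eg|\le2^{-\Delta}\le K\theta$, the bound (1) gives
$$0<|G^{-1}(z)|=N^{2n}\prod_{i=1}^n\frac{1+z_i\,\mathbb Eg}{2}\le(1+\delta)\,2^{-n}N^{2n}.\tag{7}$$
Let $\mu$ be the uniform distribution on $G^{-1}(z)$. If $C>n\Delta$, the tree can afford to query all of $z$ in one batch and sample the transcript exactly. So assume $r\le C\le n\Delta$.

In step 2, pick $x$ uniformly from $A$. The tree runs this simulation, but it also aborts if the next batch would take it above $400C/\Delta+30$ queries. When it aborts, it outputs an arbitrary transcript.

*Aborting is rare.* Consider the simulation without the query limit. By Lemma 4, it aborts with probability at most $3r\delta$. Set $L=0$ in that case. By item 3 of Lemma 5, each round multiplies the product of the losses by a factor whose conditional expectation is at most $2$. So $\mathbb EL\le2^r\le2^C$, and $L\le2^C/\delta$ except with probability $\delta$.

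By (5), an execution that reaches a leaf with $L\le2^C/\delta$ makes at most $400C/\Delta+200/7$ queries, which is within the limit. Thus the tree aborts with probability at most $(3r+1)\delta$.

*No outcome is too likely.* Fix $z$. A *run* $\sigma$ is the sequence of parts chosen in an execution of the tree that does not abort. It determines the transcript and the final rectangle $A_\sigma\times B_\sigma$, because step 4 depends on $x$ only through its part. Distinct runs have disjoint rectangles: where they first differ, they choose different parts of the same partition.

Let $p(\sigma)$ be the probability that the tree completes the run $\sigma$. In each round, the probability of choosing a given part is at most the fraction of the speaker's set that the part occupies. By (2), the listener keeps at least a $(1-\delta)2^{-|I|}$ fraction of the other set. Multiplying over the rounds gives
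$$\frac{|A_\sigma||B_\sigma|}{N^{2n}}\ge p(\sigma)\,(1-\delta)^r\,2^{-|Q|}.$$
Combining this with (6), (7) and $|Q|+|F|=n$, we get
$$\mu(A_\sigma\times B_\sigma)\ge\frac{(1-4\delta)(1-\delta)^r}{1+\delta}\,p(\sigma)\ge p(\sigma)-(r+5)\delta\,p(\sigma).$$

Let $\mathcal E$ be any set of transcripts. Sum the last inequality over the runs with transcript in $\mathcal E$, using the disjointness of their rectangles. Adding the probability of aborting gives
$$\Pr[\text{the tree's output is in }\mathcal E]\le\Pr_{(x,y)\sim\mu}[\text{the transcript of }\Pi\text{ is in }\mathcal E]+(4r+6)\delta.$$
This holds for every $\mathcal E$. So the statistical distance is at most $(4r+6)\delta\le10n\Delta\delta\le2^{-\Delta/8}$, by (1). ∎

## 5. Proof of Theorem 1

Suppose $n\ge2$. Apply Theorem 2 to an optimal protocol for $\mathcal S\circ G$, and let the tree output the answer attached to its transcript. Every input in $G^{-1}(z)$ has solution set $\mathcal S(z)$. So the deterministic tree is always correct, and the randomized tree errs with probability at most $\varepsilon+2^{-\Delta/8}$. Rearranging the two query bounds gives the theorem.

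Suppose $n=1$. The query complexities are at most $1$, so the only nontrivial case is the deterministic bound with $D^{dt}(\mathcal S)=1$. Then $\mathcal S(1)\cap\mathcal S(-1)=\emptyset$, so $g$ is constant on each leaf rectangle of a correct protocol. Each such rectangle has measure at most $\operatorname{disc}(g)\le2^{-\Delta}$. The protocol therefore has at least $2^\Delta$ leaves, and $D^{cc}(\mathcal S\circ G)\ge\Delta$. ∎

## References

- **[CFKMP]** A. Chattopadhyay, Y. Filmus, S. Koroth, O. Meir, T. Pitassi. Query-to-communication lifting using low-discrepancy gadgets. *SIAM J. Comput.* 50(1), 2021. arXiv:1904.13056.
- **[CKLM]** A. Chattopadhyay, M. Koucký, B. Loff, S. Mukhopadhyay. Simulation theorems via pseudo-random properties. *Computational Complexity* 28, 2019.
- **[GLMWZ]** M. Göös, S. Lovett, R. Meka, T. Watson, D. Zuckerman. Rectangles are nonnegative juntas. *SIAM J. Comput.* 45(5), 2016.
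- **[GPW]** M. Göös, T. Pitassi, T. Watson. Query-to-communication lifting for BPP. *FOCS* 2017. arXiv:1703.07666.
- **[Iye]** S. Iyer. Lifting for arbitrary gadgets. arXiv:2503.24351, 2025.
- **[LSS]** T. Lee, A. Shraibman, R. Špalek. A direct product theorem for discrepancy. *CCC* 2008.
- **[MM]** Y. Manor, O. Meir. Lifting with inner functions of polynomial discrepancy. *RANDOM* 2022. Full version: arXiv:2404.07606.
- **[RM]** R. Raz, P. McKenzie. Separation of the monotone NC hierarchy. *Combinatorica* 19(3), 1999.
- **[Saw]** P. Sawettamalya. Weak composition theorems for randomized communication. arXiv:2611.16192, 2026.
- **[Sha]** R. Shaltiel. Towards proving strong direct product theorems. *Computational Complexity* 12, 2003.
- **[WYY]** X. Wu, P. Yao, H. Yuen. Raz–McKenzie simulation with the inner product gadget. ECCC TR17-010, 2017.
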